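\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\lxi}{\langle\xi\rangle}
\newcommand{\eps}{\varepsilon}
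\newcommand{\Rep}{\operatorname{Re}}

\begin{document}

\title[A short proof of stability for hyperbolic-hyperbolic shocks]
{A short proof of non-linear stability for shock profiles in dissipative
hyperbolic-hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sroczinski and Zumbrun showed that small, spectrally stable Lax shock profiles of
second-order dissipative hyperbolic-hyperbolic systems are nonlinearly stable in
dimensions $d\ge2$, with the decay rates of a $(d-1)$-dimensional heat kernel.
We give a simpler proof. At small frequencies, the analysis of glancing modes is
replaced by two short estimates for constant-coefficient equations, one of them
averaged over the temporal frequency. At large frequencies, Calder\'on's commutator
estimate replaces the para-differential calculus and the sharp G\aa rding
inequality. The proof also shows that the two technical hypotheses of the original
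theorem, including the one on the glancing set, can be dropped with no loss of decay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the large-time behaviour of solutions near a planar shock profile of
\begin{equation}\label{sys}
\sum_{j=0}^d\partial_jf^j(u)=\sum_{j,k=0}^d\partial_j\big(B^{jk}(u)\partial_ku\big),
\qquad u|_{t=0}=\phi,\quad \partial_tu|_{t=0}=\psi .
\end{equation}
Here $u\in\R^n$, $t=x_0$ is time, $(x_1,\dots,x_d)\in\R^d$, and each side of the
equation is a hyperbolic operator. Systems of this kind describe viscous relativistic
fluids \cite{FT14,BDN18}. Stability of their constant states is treated in
\cite{FS21,S24}. For shock profiles, Sroczinski and Zumbrun \cite{SZ} proved that
an Evans function condition implies nonlinear stability when the amplitude is small and
$d\ge2$. The purpose of this paper is to give a simpler proof of their theorem.

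\subsection{Main results}
Let $\bar u(x_1)$ be a small-amplitude Lax shock profile with dissipative endstates,
satisfying the Evans function condition. Put $s_0=[d/2]+1$. We show that if
$(\phi-\bar u,\psi)$ has small norm $\eps$ in
$(H^{s+1}\cap W^{1,1})\times(H^s\cap L^1)$, then the solution is global and
\begin{align*}
\|(u-\bar u,u_t)(t)\|_{H^{s+1}\times H^s}&\le C\eps(1+t)^{-\frac{d-1}4}
&&\text{if }s\ge s_0+1,\\
\|(u-\bar u,u_t)(t)\|_{L^p}&\le C\eps(1+t)^{-\frac{d-1}2(1-1/p)}
&&\text{if }s\ge s_0+3,\ 2\le p\le\infty .
\end{align*}
The precise statement is Theorem \ref{the:main}.

These are the conclusions of \cite[Theorem 5.1]{SZ}, with the same regularity.
That theorem has two more hypotheses than ours: (S5), on the structure of the glancing
set, and (S6), a symmetry condition on the effective viscosity. Without them,
\cite[Theorem 5.4]{SZ} applies for $d\ge3$ and loses a factor $(1+t)^{1/4}$, as does
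the result of Nguyen \cite{N09} on which it is modelled. Our proof uses neither
hypothesis and has no such loss.

\subsection{Discussion and open problems}

\subsubsection{Method of proof and relations to previous work}
Like \cite{SZ}, we follow the scheme of Zumbrun \cite{Z01,Z07}. Resolvent bounds on a
parabolic contour give linear decay, and a damping estimate recovers the derivatives
lost in Duhamel's formula. The difference lies in the two hard steps.

The first is the resolvent bound at small frequencies $\rho$. In \cite{SZ}, following
\cite{Z01,GMWZ05}, the slow modes are put in block form and each glancing block is
diagonalized. This needs Jordan bases, fractional expansions of eigenvalues, and
bounds for inverse Vandermonde matrices, and it is where (S5) and (S6) are used.
We do not distinguish between elliptic, hyperbolic and glancing modes. We prove two
facts about the equations at the endstates instead.

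\begin{itemize}
\item A decaying solution on a half-line satisfies
$|Z|_{L^2}\le C\rho^{-1}|Z(0)|$ (Lemma \ref{lem:half}). This follows by testing its
Fourier transform with the symmetrizer of the whole-space problem.
\item The Green kernel, although large near glancing points, is bounded
\emph{on average over the temporal frequency} (Lemma \ref{lem:green}). Up to a harmless
error it is the Cauchy transform of a function in $L^q$ with $q>1$, so M.~Riesz's
theorem applies. The inverse Laplace transform needs no more than this average.
\end{itemize}

To our knowledge these two arguments are new in this setting. The closest earlier work
is \cite{GMWZ07}, which obtains $L^2$ estimates for Friedrichs symmetric problems
without Kreiss symmetrizers, and notes that long-time stability would need
$L^1\to L^2$ estimates as well. The rest of the small-frequency argument uses known
ideas. These are the conjugation lemma of \cite{MZ05}, the degenerate boundary estimate
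of \cite{GMWZ05}, which we obtain from Cramer's rule, and the device of Kreiss and
Kreiss \cite{KK98} for differentiated sources.

The second hard step is the damping estimate. Symmetrizers depending on the frequency
were used for this in \cite{S24,Z24,SZ}, and \cite{S24,SZ} rely on a refined sharp
G\aa rding inequality. We add to the hyperbolic symmetrizer a compensator in the sense
of Shizuta and Kawashima \cite{SK85}, of order $-1$ and independent of the state. The
symmetrized symbol then has order zero at every state, and the estimate is a small
perturbation of Plancherel's identity.

We use no result of \cite{SZ} or \cite{S24}. Besides textbook facts on Sobolev spaces,
ordinary differential equations and analytic functions, we quote local well-posedness,
the conjugation lemma, M.~Riesz's theorem, and the commutator estimates of Calder\'on
and Kato--Ponce. Each is stated where it is needed.

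\subsubsection{Future directions}
Small amplitude is used only in the energy estimates \eqref{diss} and \eqref{damp}.
Obtaining them for large profiles is a separate problem; see \cite{Z24}. Constant
multiplicity of the characteristics is used only in Lemma \ref{lem:green}, and it would
be interesting to know how far it can be relaxed there.

\subsection{Plan of the paper}
Section \ref{s:2} lists the hypotheses. Section \ref{s:3} states the resolvent
estimates and deduces the linear decay bounds from them. Section \ref{s:4} proves the
resolvent estimates. Section \ref{s:5} contains the damping estimate and the nonlinear
iteration. The symmetrizer for large frequencies is constructed in Appendix \ref{s:A}.

\section{Setting}\label{s:2}

\subsection{Notation}
We write $y=(x_2,\dots,x_d)$, and $\xi=(\xi_1,\eta)$ for the variable dual to $(x_1,y)$.
A hat denotes the Fourier transform in $y$. In ordinary differential equations we write
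$x$ for $x_1$ and a prime for $d/dx$. Single bars with a subscript denote norms in $x_1$
alone, and $Y=L^2(\R)\cap L^\infty(\R)$. Set
$$
\lxi=(1+|\xi|^2)^{1/2},\qquad \Lambda=\langle D\rangle,\qquad X^m=H^{m+1}(\R^d)\times H^m(\R^d).
$$
Let $|\cdot|_{m,\eta}$ be the norm on $H^{m+1}(\R)\times H^m(\R)$ defined by the weights
$\lxi^{m+1}$, $\lxi^m$ at fixed $\eta$, so that
$\|U\|_{X^m}^2=\int|\hat U(\cdot,\eta)|_{m,\eta}^2\,d\eta$. For a matrix $M$ we put
$\Rep M=\frac12(M+M^*)$. Constants $C,c>0$ may depend on the profile. Constants $C_*,c_*>0$
depend only on the system, on $s$, and on a reference state $u_*$.

\subsection{Assumptions on the equations}
The functions $f^j$, $B^{jk}$ are smooth. Put $A^j=Df^j$, $\mA=-B^{00}$ and
$$
A(\xi)=\sum_{j=1}^dA^j\xi_j,\qquad B(\xi)=\sum_{j,k=1}^dB^{jk}\xi_j\xi_k,\qquad
\mC(\xi)=\sum_{j=1}^d(B^{0j}+B^{j0})\xi_j,
$$
where the state $u$ is suppressed. The linearization at a constant state has the symbol
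$$
p(\lambda,\xi)=\lambda^2\mA-i\lambda\,\mC(\xi)+B(\xi)+\lambda A^0+iA(\xi).
$$
Its second-order part at $\lambda=i\tau$ is
$\mathbb B(\tau,\xi)=-\tau^2\mA+\tau\,\mC(\xi)+B(\xi)$. For $\omega\in S^{d-1}$ let
$$
\mB=\begin{pmatrix}0&I\\-\mA^{-1}B(\omega)&i\mA^{-1}\mC(\omega)\end{pmatrix},\qquad
\mM=\begin{pmatrix}0&0\\-i\mA^{-1}A(\omega)&-\mA^{-1}A^0\end{pmatrix}.
$$
A \emph{symmetrizer} for a matrix family $M(u,\omega)$ is a smooth family $S(u,\omega)$ of
uniformly positive Hermitian matrices, bounded with all derivatives, such that $SM$ is
Hermitian. We assume throughout:

\begin{itemize}
\item[(H)] $\mA$ and $A^0$ are symmetric positive definite, and the families
$(A^0)^{-1}A(\omega)$ and $i\mB$ have symmetrizers.
\end{itemize}

A state is called \emph{stable} if the following conditions hold there.

\begin{itemize}
\item[(D1)] For some symmetrizer $S$ of $(A^0)^{-1}A(\omega)$, we have
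$\Rep\langle S(A^0)^{-1}\mathbb B(\tau,\omega)w,w\rangle>0$ whenever $w\ne0$ and
$(\tau A^0+A(\omega))w=0$.
\item[(D2)] For some symmetrizer $\mS$ of $i\mB$, we have $\Rep\langle\mS\mM w,w\rangle<0$
for every $\omega$ and every eigenvector $w$ of $\mB$.
\item[(D3)] If $\xi\in\R^d\setminus\{0\}$ and $\det p(\lambda,\xi)=0$, then $\Rep\lambda<0$.
\end{itemize}

These are the conditions of \cite{SZ}, written without conjugating by square roots of
$A^0$, $S$ and $\mS$. In (D1), the term containing $\mC$ has the sign dictated by the
symbol $p$. This is the sign used in \cite[Lemma 4.5]{SZ}; the displayed definition there
prints the opposite one.

\subsection{Assumptions on the profile}
Let $\bar u(x_1)$ be a steady solution of \eqref{sys} that tends exponentially to
$u_\pm$ as $x_1\to\pm\infty$. It satisfies
\begin{equation}\label{tw}
B^{11}(\bar u)\bar u'=f^1(\bar u)-f^1(u_-).
\end{equation}
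A subscript $\pm$ means evaluation at $u_\pm$. We keep the labels of \cite{SZ}.

\begin{itemize}
\item[(S1)] The shock is of Lax type. That is, $\det A^1_\pm\ne0$ and $i_++i_-=n+1$, where
$i_+$ is the number of negative eigenvalues of $(A^0_+)^{-1}A^1_+$ and $i_-$ is the number
of positive eigenvalues of $(A^0_-)^{-1}A^1_-$.
\item[(S2)] The eigenvalues of $(A^0_\pm)^{-1}A_\pm(\omega)$ have constant multiplicities.
\item[(S3)] $B(\omega)$ is invertible along the profile, including at $u_\pm$, and
$A^1_\pm(B^{11}_\pm)^{-1}$ has no purely imaginary eigenvalue.
\item[(S4)] The states $u_\pm$ are stable.
\end{itemize}

By \eqref{tw} and (S3), $\bar u$ is smooth and all its derivatives decay exponentially.

\subsection{Consistent splitting and Evans function}
The linearization of \eqref{sys} at $\bar u$ is
$$
\mL v=\sum_{j=0}^d\partial_j\Big(\bar A^jv-\sum_{k=0}^d\bar B^{jk}\partial_kv\Big),
\qquad \bar A^jv=A^j(\bar u)v-(DB^{j1}(\bar u)v)\bar u',\quad \bar B^{jk}=B^{jk}(\bar u).
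$$
Let $\lambda=\gamma+i\tau$, $\zeta=(\lambda,\eta)$ and $\rho=|(\tau,\eta)|$. The
Fourier--Laplace transform in $(t,y)$ turns $\mL$ into an ordinary differential operator
$$
\mL_\zeta=\lambda^2\bar\mA+\lambda\mL^1_\eta+\mL^2_\eta,\qquad \bar\mA=\mA(\bar u),
$$
where $\mL^j_\eta$ has order $j$. For bounded $\zeta$,
\begin{equation}\label{L0}
\mL_0w=(\mT w)',\qquad \mT w:=\bar A^1w-\bar B^{11}w',\qquad
|(\mL_\zeta-\mL_0)w|\le C|\zeta|(|w|+|w'|).
\end{equation}
Differentiating \eqref{tw} gives $\mT\bar u'=0$. With $W=(v,v')$, the equation
$\mL_\zeta v=f$ reads
\begin{equation}\label{ode}
W'=G(x,\zeta)W+\big(0,-(\bar B^{11})^{-1}f\big),
\end{equation}
and $G$ tends exponentially to limits $G_\pm(\zeta)$. Define
$$
M_c=\{\zeta\ne0:\ \gamma\ge-c\rho^2/(1+\rho^2)\}.
$$
\emph{Consistent splitting} on $M_c$ means that $G_\pm(\zeta)$ have no purely imaginary
eigenvalues there, and that their stable subspaces have equal dimension. In that case,
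consider the solutions of $W'=GW$ decaying at $+\infty$ and those decaying at $-\infty$.
Their values at $x=0$ form two subspaces of $\C^{2n}$ whose dimensions add up to $2n$.
The Evans function $D(\zeta)$ is the determinant of a basis of the first together with a
basis of the second. We take both bases orthonormal, which fixes $|D|$. The spectral
hypothesis is the following.

\begin{itemize}
\item[(S7)] For some $c>0$, the function $D$ is defined and has no zero on $M_c$, and
$|D(\zeta)|\ge c|\zeta|$ for small $\zeta\in M_c$.
\end{itemize}

In \cite{SZ}, (S7) is stated in polar coordinates, with bases that are continuous up to
$|\zeta|=0$. It asks that the radial derivative of $D$, also continuous up to $|\zeta|=0$,
not vanish there. By compactness this gives the lower bound above. Passing from bounded
bases to orthonormal ones preserves that bound, by Hadamard's inequality.

\begin{remark}
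Consistent splitting is presupposed by (S7), but it also follows from the other hypotheses.
Indeed, $i\xi_1$ is an eigenvalue of $G_\pm(\zeta)$ exactly when
$\det p_\pm(\lambda,\xi)=0$. All real-frequency roots $(\lambda,\xi)\ne0$ have $\gamma<0$,
by (D3) and the positivity of $\mA$, $A^0$. Those with small $(\tau,\xi)$ have
$\gamma<-c\rho^2$, by Lemma \ref{lem:finsler}. Those with large $\xi$ have $\gamma\le-c$,
by Lemma \ref{lem:symbol} applied at $u_\pm$. The rest lie in a compact set of roots with
$\gamma<0$. So $G_\pm$ has no imaginary eigenvalue on the connected set $M_c$ if $c$ is
small. For $\eta=0$ and $\lambda\to+\infty$, the eigenvalues of $G_\pm/\lambda$ tend to the
roots $\mu$ of $\det(\mA-\mu(B^{01}+B^{10})-\mu^2B^{11})$ at $u_\pm$. By (H), these roots
are not imaginary at any state on the profile. Hence the number with $\Rep\mu<0$ is the
same at both ends.
\end{remark}

\section{Linearized stability}\label{s:3}

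With $U=(v,v_t)$, write $\mL v=f$ as
$$
U_t=LU+Jf,\qquad Jf=(0,\bar\mA^{-1}f).
$$
We use the standard local theory for hyperbolic systems with a symmetrizer; see
\cite[Chapter 5]{T91} and \cite[Chapters 2 and 10]{BS07}. As in \cite{SZ}, it is applied to
perturbations of the smooth steady state $\bar u$.

\begin{prop}\label{prop:local}
Assume (H). The operator $L$, with a domain containing $X^1$, generates a $C^0$-semigroup
on $X^0$. If $s>d/2+1$ and $(\phi-\bar u,\psi)\in X^s$, then \eqref{sys} has a unique local
solution with $(u-\bar u,u_t)\in C([0,T];X^s)\cap C^1([0,T];X^{s-1})$. It can be continued
as long as its $X^s$ norm stays bounded.
\end{prop}

For the rest of the paper we assume the hypotheses of Theorem \ref{the:main}. For
$\zeta\in M_c$, the system \eqref{ode} has exponential dichotomies on both half-lines,
and $D(\zeta)\neq0$ says that the decaying subspaces are complementary. Hence
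$\mL_\zeta:H^{m+2}(\R)\to H^m(\R)$ is invertible for all integers $m\ge0$. Since
$\mL_\zeta$ is a polynomial in $\zeta$, the inverse is continuous in $\zeta$ and analytic
in $\lambda$. The Fourier transform $L_\eta$ of $L$ has the resolvent
\begin{equation}\label{res}
(\lambda-L_\eta)^{-1}F=(v,\lambda v-F^1),\qquad
v=\mL_\zeta^{-1}\big(\bar\mA F^2+(\lambda\bar\mA+\mL^1_\eta)F^1\big).
\end{equation}

For small $c_0,r_0>0$ and $\eta\ne0$ we use the contour
\begin{equation}\label{contour}
\lambda=i\tau-c_0\min(\rho^2,r_0^2),\qquad\tau\in\R .
\end{equation}
All $\zeta$ on or to the right of it lie in $M_c$. Put $\theta=c_0r_0^2<1/2$ and
$$
I_r(\eta)=\{\tau:\ r/2<\rho\le r\}.
$$
This set has measure at most $2r$ and is empty if $|\eta|>r$. The following estimates are
proved in Section \ref{s:4}.

\begin{prop}\label{prop:res}
The constants $c_0,r_0$ can be chosen so that the following hold.
\begin{itemize}
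\item[(i)] Let $\eta\ne0$, $0<r\le r_0$, and let $\lambda$ be given by \eqref{contour}. If
$f_\tau$ is a continuous family in $L^2(\R)$ with $|f_\tau(x)|\le h(x)$, and if
$g\in L^1(\R)\cap H^1(\R)$, then
\begin{equation}\label{low}
\int_{I_r(\eta)}|\mL_\zeta^{-1}f_\tau|_Y\,d\tau\le C|h|_{L^1},\qquad
\int_{I_r(\eta)}|\mL_\zeta^{-1}g'|_Y\,d\tau\le Cr|g|_{L^1}.
\end{equation}
\item[(ii)] Let $m\in\{0,s_0\}$. If $\zeta\in M_c$, $\gamma\ge-\theta$ and $|\zeta|\ge r_0$,
then
$$
|(\lambda-L_\eta)^{-1}F|_{m,\eta}\le C|F|_{m,\eta}.
$$
\end{itemize}
\end{prop}

Define the low-frequency part of the semigroup by an integral along \eqref{contour},
$$
\widehat{S_1(t)F}(\cdot,\eta)=\frac1{2\pi i}\int_{\rho\le r_0}
e^{\lambda t}(\lambda-L_\eta)^{-1}\hat F(\cdot,\eta)\,d\lambda,
$$
and put $S_2(t)=e^{tL}-S_1(t)$. To bound $S_2$ we trade derivatives for decay in $\lambda$,
as in \cite{KwZ09}.

\begin{prop}\label{prop:high}
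For $m\in\{0,s_0\}$ and $t\ge0$, we have
$\|S_2(t)F\|_{X^m}\le Ce^{-\theta t}\|F\|_{X^{m+2}}$.
\end{prop}

\begin{proof}
The Laplace transform of $e^{tL}F-e^{-t}F$ is
$$
\Psi(\lambda)F:=(\lambda-L)^{-1}F-\frac F{\lambda+1}
=\frac{(L+1)F+(\lambda-L)^{-1}(L+1)^2F}{(\lambda+1)^2}.
$$
It is integrable on vertical lines far to the right, so the inversion formula holds with
an absolutely convergent integral. Take the Fourier transform in $y$. For almost every
$\eta$, Proposition \ref{prop:res}(ii) allows us to move the line to \eqref{contour}. This gives
$$
\widehat{S_2(t)F}=e^{-t}\hat F
+\frac1{2\pi i}\int_{\rho\ge r_0}e^{\lambda t}\,\Psi_\eta(\lambda)\hat F\,d\lambda
-\frac1{2\pi i}\int_{\rho\le r_0}\frac{e^{\lambda t}}{\lambda+1}\,d\lambda\;\hat F ,
$$
where $\Psi_\eta$ is $\Psi$ with $L_\eta$ in place of $L$.
In the first integral $\Rep\lambda=-\theta$, and Proposition \ref{prop:res}(ii) applies.
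The path of the second can be deformed to a bounded segment of $\Rep\lambda=-\theta$. Hence
$$
|\widehat{S_2(t)F}|_{m,\eta}\le Ce^{-\theta t}\sum_{k=0}^2|\widehat{L^kF}|_{m,\eta}.
$$
Now square and integrate in $\eta$.
\end{proof}

The decay of $S_1$ is described by two dyadic sums. For $j=0,1$, let
$$
k_j(t,\eta)=\sum_{r\ge|\eta|}r^je^{-c_0r^2t/4},\qquad r\in\{r_0,r_0/2,r_0/4,\dots\}.
$$
With $\nu=(d-1)/4$, the triangle inequality gives
\begin{equation}\label{k}
\|k_j(t,\cdot)\|_{L^q}\le C\sum_rr^{j+(d-1)/q}e^{-c_0r^2t/4}\le C(1+t)^{-j/2-2\nu/q},
\qquad q=1,2.
\end{equation}

\begin{coro}\label{coro:duh}
Let $U\in C([0,T];X^1)\cap C^1([0,T];X^0)$ solve $U_t=LU+Jf$, $U(0)=U_0$, where
$f=\sum_{j=0}^d\partial_jQ^j$ and $Q\in C^1([0,T];L^1\cap H^1)$. Then $U=U_1+U_2$, where
\begin{equation}\label{U1}
\begin{aligned}
|\hat U_1(t,\cdot,\eta)|_Y&\le Ck_0(t,\eta)\big(\|U_0\|_{W^{1,1}\times L^1}+\|Q(0)\|_{L^1}\big)
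+Ck_0(0,\eta)\|Q(t)\|_{L^1}\\
&\quad+C\int_0^tk_1(t-t',\eta)\,|\hat Q(t',\cdot,\eta)|_{L^1}\,dt'
\end{aligned}
\end{equation}
for almost every $\eta$, and, for $m\in\{0,s_0\}$,
\begin{equation}\label{U2}
\|U_2(t)\|_{X^m}\le Ce^{-\theta t}\|U_0\|_{X^{m+2}}
+C\int_0^te^{-\theta(t-t')}\|f(t')\|_{H^{m+2}}\,dt'.
\end{equation}
\end{coro}

\begin{proof}
Let $U_l(t)=S_l(t)U_0+\int_0^tS_l(t-t')Jf(t')\,dt'$ for $l=1,2$. Then \eqref{U2} follows from
Proposition \ref{prop:high}.

For $U_1$, split the contour into the pieces $I_r(\eta)$. On each of them,
$$
|e^{\lambda t}|\le e^{-c_0r^2t/4},\qquad |\lambda|+|\eta|\le Cr,\qquad |d\lambda|\le C\,d\tau.
$$
The term containing $U_0$ is bounded by \eqref{res}, the first inequality in \eqref{low},
and the embedding $W^{1,1}(\R)\subset Y$. For the source, use
$(\lambda-L_\eta)^{-1}J=(\mL_\zeta^{-1},\lambda\mL_\zeta^{-1})$ and integrate by parts in time:
$$
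\int_0^te^{\lambda(t-t')}\hat f\,dt'=\hat Q^0(t)-e^{\lambda t}\hat Q^0(0)
+\int_0^te^{\lambda(t-t')}\Big(\lambda\hat Q^0+\partial_x\hat Q^1
+i\sum_{j\ge2}\xi_j\hat Q^j\Big)dt'.
$$
By \eqref{low}, the first two terms give the remaining $k_0$ terms in \eqref{U1}. Each term
under the integral gains a factor $r$, which gives $k_1$.
\end{proof}

\section{Resolvent estimates}\label{s:4}

\subsection{Small frequencies}
The first three lemmas concern one endstate, and we drop the subscript $\pm$.
Multiplying $p$ on the left by $(A^0)^{-1}$ does not change $G$, so in these lemmas we
may assume $A^0=I$. We begin by turning (D1) into an inequality for all vectors, by the
compactness argument known as Finsler's lemma.

\begin{lemma}\label{lem:finsler}
Write $\Theta=(\tau,\xi)\in\R^{1+d}$. There are $c_1,r_1>0$ and a matrix function
$\tilde S(\Theta)$, smooth for $\Theta\neq0$ and homogeneous of degree zero, with the
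following property. If $0<|\Theta|\le r_1$ and $|\gamma|\le c_1|\Theta|^2$, then
$p=p(\gamma+i\tau,\xi)$ satisfies
\begin{equation}\label{finsler}
c|\Theta|^2|w|^2\le\Rep\langle\tilde S(\Theta)pw,w\rangle+C|pw|^2,\qquad w\in\C^n.
\end{equation}
In particular, $|p^{-1}|\le C|\Theta|^{-2}$.
\end{lemma}

\begin{proof}
The matrix $N=\tau I+A(\xi)$ is singular only in a cone $|\tau|\le C|\xi|$. Let $\tilde S$ be
$S(\xi/|\xi|)$ times a real homogeneous cut-off that equals one on this cone and vanishes
near $\xi=0$. Then $\tilde SN$ is Hermitian. On the compact set $|\Theta|=|w|=1$, the function
$\Rep\langle\tilde S\mathbb Bw,w\rangle$ is positive wherever $Nw=0$, by (D1). Hence, for
large $C_1$ and by homogeneity,
$$
\Rep\langle\tilde S\mathbb Bw,w\rangle+C_1|Nw|^2\ge2c|\Theta|^2|w|^2 .
$$
Since $p=iN+\mathbb B+O(|\gamma|)$, we have
\begin{align*}
\Rep\langle\tilde Spw,w\rangle&=\Rep\langle\tilde S\mathbb Bw,w\rangle+O(|\gamma|)|w|^2,\\
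|Nw|^2&\le2|pw|^2+C|\Theta|^4|w|^2.
\end{align*}
This proves \eqref{finsler} for small $c_1,r_1$. The right side of \eqref{finsler} is at most
$C|pw||w|$, which gives the last claim.
\end{proof}

Write $p=\xi_1^2B^{11}+i\xi_1b_1(\zeta)+b_0(\zeta)$, with $b_1=A^1+O(|\zeta|)$ and
$b_0=O(|\zeta|)$. Then
$$
G=\begin{pmatrix}0&I\\(B^{11})^{-1}b_0&(B^{11})^{-1}b_1\end{pmatrix},
$$
and the system $(i\xi_1-G)(w_1,w_2)=(F_1,F_2)$ is equivalent to
\begin{equation}\label{pG}
pw_1=(b_1-i\xi_1B^{11})F_1-B^{11}F_2,\qquad w_2=i\xi_1w_1-F_1 .
\end{equation}
By (S3), $G(0)$ has an $n$-dimensional kernel and $n$ eigenvalues off the imaginary axis.
So for small $\zeta$ there are smooth spectral projections onto a \emph{slow} subspace, a
\emph{fast stable} subspace and a \emph{fast unstable} subspace. The slow projection
$\Pi^0$ has rank $n$ and satisfies $G\Pi^0=O(|\zeta|)$.

Fix $c_0\le c_1$ so small that \eqref{contour} stays in $M_c$. Unless stated otherwise, in
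the rest of this subsection
$$
\zeta=(i\tau-c_0\rho^2,\eta),\qquad \eta\ne0,\qquad\rho\le r_0,
$$
and $r_0$ is decreased when necessary. Fix $R\ge1$ with $|G\Pi^0|\le R\rho/2$.

\begin{lemma}\label{lem:half}
Every decaying solution of $Z'=GZ$ on $\R_+$ or on $\R_-$ satisfies
$$
|Z|_{L^2}\le C\big(|Z(0)|+\rho^{-1}|\Pi^0Z(0)|\big).
$$
\end{lemma}

\begin{proof}
The fast part decays at a uniform exponential rate, so we may assume that $Z$ is slow and
$|Z(0)|=1$. We treat $\R_+$; the other case is the same. Then $Z(x)=e^{xH}Z(0)$, where $H$
is the restriction of $G$ to the slow stable subspace and $|H|\le R\rho/2$. We claim that
\begin{equation}\label{poly}
|Z(x)|\le C(1+\rho x)^{n-1}.
\end{equation}
To see this, put $H$ in Schur triangular form. Its diagonal part generates a contraction,
and the Duhamel series in its strictly triangular part has at most $n$ nonzero terms.

Extend $Z$ by zero and let $(w_1,w_2)(\xi_1)=\int e^{-ix\xi_1}Z(x)\,dx$. Then
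$(i\xi_1-G)(w_1,w_2)=Z(0)$. For $|\xi_1|\ge R\rho$ this gives $|(w_1,w_2)|\le2/|\xi_1|$, so
this range contributes at most $C\rho^{-1}$ to $|Z|_{L^2}^2$.

For the remaining range, take a smooth $\chi\ge0$, supported in $[-2R,2R]$ and equal to one
on $[-R,R]$. By \eqref{pG}, $pw_1=:e(\xi_1)$ is an affine function of $\xi_1$ with bounded
coefficients. Apply \eqref{finsler} to $w_1$, use $|\Theta|\ge\rho$, and integrate:
$$
c\rho^2\int\chi(\xi_1/\rho)|w_1|^2\,d\xi_1\le\Rep\int\langle m,w_1\rangle\,d\xi_1+C\rho,
\qquad m(\xi_1)=\chi(\xi_1/\rho)\tilde S(\tau,\xi_1,\eta)e(\xi_1).
$$
The function $m$ is supported in $|\xi_1|\le2R\rho$. It satisfies
$|m^{(k)}|\le C_k\rho^{-k}$, again because $|\Theta|\ge\rho$. Its inverse Fourier transform is
therefore bounded by $C\rho(1+\rho|x|)^{-n-1}$. By Parseval's identity and \eqref{poly},
$$
\Big|\int\langle m,w_1\rangle\,d\xi_1\Big|\le C\int_0^\infty\frac{\rho\,dx}{(1+\rho x)^2}= C.
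$$
Finally, $|w_2|\le|w_1|+1$ for $|\xi_1|\le R\rho$, by \eqref{pG}. Hence
$|Z|_{L^2}^2\le C\rho^{-2}$.
\end{proof}

Let $\mG(x,\zeta)$ be the decaying Green kernel of $d/dx-G(\zeta)$ on $\R$. It equals
$e^{xG}\Pi^s$ for $x>0$ and $-e^{xG}\Pi^u$ for $x<0$, where $\Pi^s,\Pi^u$ are the stable and
unstable projections of $G$.

\begin{lemma}\label{lem:green}
For $0<r\le r_0$ and all $x$, including the one-sided limits $x=0\pm$,
$$
\int_{I_r(\eta)}|\mG(x,\zeta)|\,d\tau\le Cr .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the inviscid symbol.} The fast part of $\mG$ is bounded. Up to
a constant factor, the slow part is the integral of $e^{ix\xi_1}(i\xi_1-G)^{-1}$ around a
half-disc of radius $Rr$. We take the upper half-disc if $x>0$ and the lower one if $x<0$.
On the arc the integrand is $O(1/r)$. Thus
$$
\mG(x,\zeta)=\frac1{2\pi}\int_{-Rr}^{Rr}e^{ix\xi_1}(i\xi_1-G)^{-1}\,d\xi_1+O(1).
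$$
Put $p_0=(r^2+i\tau)I+iA(\xi)$. For $\tau\in I_r(\eta)$ and $|\xi_1|\le Rr$ we have
$p-p_0=O(r^2)$, and $|p^{-1}|\le Cr^{-2}$ by Lemma \ref{lem:finsler}. The identity
$p^{-1}-p_0^{-1}=p^{-1}(p_0-p)p_0^{-1}$ gives first $|p^{-1}|\le C|p_0^{-1}|$, and then
$|p^{-1}-p_0^{-1}|\le Cr^2|p_0^{-1}|^2$. Since $r|p_0^{-1}|\le1+r^2|p_0^{-1}|^2$,
it follows from \eqref{pG} that
$$
(i\xi_1-G)^{-1}=\begin{pmatrix}p_0^{-1}A^1&-p_0^{-1}B^{11}\\0&0\end{pmatrix}
+O\big(1+r^2|p_0^{-1}|^2\big).
$$
By (S2), $A(\xi)=\sum_l\alpha_l(\xi)\Pi_l(\xi)$. The projections $\Pi_l$ are bounded. The
eigenvalues $\alpha_l$ are real, analytic for $\xi\neq0$, and positively homogeneous of degree one. So
$$
p_0^{-1}=\sum_l\frac{\Pi_l(\xi)}{r^2+i(\tau+\alpha_l(\xi))},\qquad
\int_\R r^2|p_0^{-1}|^2\,d\tau\le C .
$$
The error terms therefore contribute $O(r)$ after integration in $\xi_1$ and $\tau$. It
remains to prove, for each $\alpha=\alpha_l$, that
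\begin{equation}\label{J}
\int_{-r}^r|\mathcal J(\tau)|\,d\tau\le Cr,\qquad
\mathcal J(\tau)=\int_{-Rr}^{Rr}\frac{e^{ix\xi_1}\Pi_l(\xi)}{r^2+i(\tau+\alpha(\xi))}\,d\xi_1 .
\end{equation}

\emph{Step 2: the eigenvalues are not flat.} Since $\det A^1\ne0$, the function
$\det(A(\xi_1,\eta)-\sigma I)$ is a polynomial of degree $n$ in $\xi_1$. Hence
$\alpha(\cdot,\eta)$ takes each value $\sigma$ at most $n$ times. We claim that, for some
$\kappa>0$,
\begin{equation}\label{flat}
\int_{-Rr}^{Rr}|\partial_{\xi_1}\alpha(\xi_1,\eta)|^{-\kappa}\,d\xi_1\le Cr
\qquad\text{for }0<|\eta|\le r .
\end{equation}
By homogeneity, $\partial_{\xi_1}\alpha(\pm1,0)=\pm\alpha(\pm1,0)\ne0$. So the integrand is
bounded for $|\xi_1|\ge R_1|\eta|$, if $R_1$ is large. By scaling, it now suffices to bound
the integral over $|\xi_1|\le R_1$ uniformly for $|\eta|=1$. The analytic function
$\partial_{\xi_1}\alpha(\cdot,\eta)$ is not identically zero for any such $\eta$. By the
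Weierstrass preparation theorem, each point of this compact set has a neighbourhood on which
$$
|\partial_{\xi_1}\alpha|\ge c\prod_{j=1}^k|\xi_1-z_j(\eta)|
$$
for some $k\ge0$ and $z_j(\eta)\in\C$. If $k\kappa<1$, H\"older's inequality bounds the local
integral independently of the $z_j$. A finite covering proves \eqref{flat}.

\emph{Step 3: M.~Riesz's theorem.} Change variables to $\sigma=\alpha(\xi_1,\eta)$ on each
interval of monotonicity. Then
$$
\mathcal J(\tau)=\int_\R\frac{g(\sigma)\,d\sigma}{r^2+i(\tau+\sigma)},\qquad
g(\sigma)=\sum_{\substack{|\xi_1|\le Rr\\ \alpha(\xi_1,\eta)=\sigma}}
\frac{e^{ix\xi_1}\Pi_l(\xi)}{|\partial_{\xi_1}\alpha(\xi)|}.
$$
The sum has at most $n$ terms. So for $q=1+\kappa$, changing variables back and using
\eqref{flat},
$$
\int|g|^q\,d\sigma\le C\int_{-Rr}^{Rr}|\partial_{\xi_1}\alpha|^{-\kappa}\,d\xi_1\le Cr.
$$
M.~Riesz's theorem on conjugate functions says that convolution with $(b+i\sigma)^{-1}$ is
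bounded on $L^q(\R)$ for $1<q<\infty$, uniformly in $b>0$. Therefore
$\|\mathcal J\|_{L^q}\le Cr^{1/q}$, and H\"older's inequality gives \eqref{J}.
\end{proof}

We now return to the profile. The conjugation lemma \cite[Lemma 2.6]{MZ05} applies to any
system with smooth parameter dependence whose coefficients converge exponentially. For
all $\zeta$ near zero it gives matrices $K_\pm(x,\zeta)$ on $\R_\pm$ with the following
properties. They are smooth in $(x,\zeta)$, they and their inverses are uniformly bounded,
and the substitution $W=K_\pm Z$ turns $W'=G(x,\zeta)W$ into $Z'=G_\pm(\zeta)Z$.

Let $\mE(\zeta)$ be the product of the stable subspace of $G_+(\zeta)$ and the unstable
subspace of $G_-(\zeta)$. It has dimension $2n$. Its fast part $\mE_f(\zeta)$ is smooth in a
full neighbourhood of $\zeta=0$. Define
$$
\Gamma_\zeta z=K_+(0,\zeta)z_+-K_-(0,\zeta)z_-,\qquad z=(z_+,z_-).
$$
The next lemma says that $\Gamma_\zeta$ degenerates in only one direction, which is fast;
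compare \cite[Section 7]{GMWZ05}.

\begin{lemma}\label{lem:match}
There is a unit vector $e(\zeta)\in\mE_f(\zeta)$, smooth near $\zeta=0$, such that every
$z=be(\zeta)+z^\perp\in\mE(\zeta)$ with $z^\perp\perp e(\zeta)$ satisfies
$$
\rho|b|+|z^\perp|\le C|\Gamma_\zeta z| .
$$
Moreover, the kernel of $\Gamma_0$ in $\mE_f(0)$ is spanned by $e(0)$.
\end{lemma}

\begin{proof}
The function $(\bar u',\bar u'')$ is a nonzero solution of $W'=G(x,0)W$ that decays at both
ends. Slow solutions of $Z'=G_\pm(0)Z$ are constant, so it corresponds to a nonzero vector
in $\mE_f(0)\cap\ker\Gamma_0$. Project this vector onto $\mE_f(\zeta)$ and normalize to get
$e(\zeta)$. By smoothness, $|\Gamma_\zeta e(\zeta)|\le C\rho$.

Complete $e(\zeta)$ to an orthonormal basis of $\mE(\zeta)$. In this basis $\Gamma_\zeta$ has
bounded columns, and its first column is $O(\rho)$. The modulus of its determinant is
comparable to $|D(\zeta)|$, and so is at least $c\rho$ by (S7). Now apply Cramer's rule. For
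every coordinate except the first, the numerator contains the small column. This proves
the inequality.

In particular, $|z|\le C|\Gamma_\zeta z|$ for $z\in\mE_f(\zeta)$ orthogonal to $e(\zeta)$.
Letting $\zeta\to0$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:T}
For every $g\in L^1(\R)$ there is a solution of $\mT w=g$ with
$|w|_{W^{1,1}}\le C|g|_{L^1}$.
\end{lemma}

\begin{proof}
Let $V_\pm\subset\C^n$ consist of the values at $0$ of the solutions of $\mT w=0$ that decay
at $\pm\infty$. By \eqref{L0}, these are exactly the decaying solutions of $\mL_0w=0$. Thus
$\dim V_++\dim V_-=\dim\mE_f(0)$, and $\dim(V_+\cap V_-)=1$ by Lemma \ref{lem:match}.

To compute $\dim\mE_f(0)$, take $\zeta=(\lambda,0)$ with $\lambda>0$ small. The slow eigenvalues of
$G_\pm$ are then $-\lambda/\alpha+o(\lambda)$, where $\alpha$ runs through the eigenvalues of
$(A^0_\pm)^{-1}A^1_\pm$. By (S1), the slow part of $\mE(\zeta)$ has dimension
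$(n-i_+)+(n-i_-)=n-1$. Hence $\dim\mE_f(0)=n+1$, and $V_++V_-=\C^n$.

By (S3), $\mT$ has exponential dichotomies on $\R_\pm$. So we can solve $\mT w=g$ on each
half-line with the required bound. Since $V_++V_-=\C^n$, the jump at $0$ can be removed by
adding decaying homogeneous solutions of size $O(|g|_{L^1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}(i)]
Set
$$
\beta(x,\zeta)=\sum_\pm\big(|\mG_\pm(-x,\zeta)|+|\mG_\pm(0+,\zeta)|+|\mG_\pm(0-,\zeta)|\big).
$$
We claim that
\begin{equation}\label{point}
|\mL_\zeta^{-1}f|_{H^1}\le\frac C\rho\int_\R\beta(x,\zeta)|f(x)|\,dx=:\frac C\rho\,E .
\end{equation}
Let $F_\pm=K_\pm^{-1}(0,-(\bar B^{11})^{-1}f)$ on $\R_\pm$, extended by zero. The solution
of \eqref{ode} is
$$
W=K_\pm\big(\mG_\pm*F_\pm+e^{xG_\pm}z_\pm\big)\quad\text{on }\R_\pm,
$$
where $z\in\mE(\zeta)$ is chosen to make $W$ continuous at $0$. This condition gives
$$
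|\Gamma_\zeta z|\le C\sum_\pm|(\mG_\pm*F_\pm)(0)|\le CE .
$$
By Lemma \ref{lem:match}, $|z|\le CE/\rho$. Since $e(\zeta)$ is fast, the slow part of $z$ is
that of $z^\perp$, and so is at most $CE$. Lemma \ref{lem:half} now gives
$|e^{xG_\pm}z_\pm|_{L^2(\R_\pm)}\le CE/\rho$.

The columns of $\mG_\pm$ are also decaying solutions on each half-line. So Lemma
\ref{lem:half} and Young's inequality give
$$
|\mG_\pm*F_\pm|_{L^2}\le\frac C\rho\big(|\mG_\pm(0+,\zeta)|+|\mG_\pm(0-,\zeta)|\big)|f|_{L^1}
\le\frac C\rho\,E .
$$
This proves \eqref{point}.

Integrate \eqref{point} over $I_r(\eta)$, where $\rho>r/2$. Fubini's theorem, Lemma
\ref{lem:green} and the embedding $H^1(\R)\subset Y$ give the first inequality in \eqref{low}.

For the second, we follow \cite{KK98} and take $w$ from Lemma \ref{lem:T}. Then
$w\in H^2$, $\mL_0w=g'$, and
$$
\mL_\zeta^{-1}g'=w-\mL_\zeta^{-1}(\mL_\zeta-\mL_0)w .
$$
The first term contributes at most $2r|w|_Y\le Cr|g|_{L^1}$. By \eqref{L0}, the first
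inequality applies to the second term with $h=Cr(|w|+|w'|)$.
\end{proof}

\subsection{Intermediate and large frequencies}
Here we use the unknown $V=(\Lambda v,v_t)$, for which $\|V\|_{H^m}=\|U\|_{X^m}$. At a
constant state $z$, the linearized equation is $V_t=\ell(z,D)V$, with
$$
\ell(z,\xi)=\begin{pmatrix}0&\lxi I\\
-\lxi^{-1}\mA^{-1}(B(\xi)+iA(\xi))&\mA^{-1}(i\,\mC(\xi)-A^0)\end{pmatrix}.
$$
For a function $a:\R^d\to\R^n$, let $\ell_a$ be the operator with symbol $\ell(a(\cdot),\xi)$,
the coefficients standing to the left of the Fourier multipliers. The next lemma is proved
in Appendix \ref{s:A}.

\begin{lemma}\label{lem:energy}
Let $u_*$ satisfy (D2). There is $\delta_*>0$ such that, whenever
$\|a-u_*\|_{W^{1,\infty}}\le\delta_*$, there is a self-adjoint operator $\bS_a$ on $L^2$ with
$c_*\le\bS_a\le C_*$ and
$$
\Rep\langle\bS_a\ell_aV,V\rangle\le-c_*\|V\|_{L^2}^2+C_*\|V\|_{H^{-1}}^2,\qquad V\in H^1.
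$$
If $a$ is a $C^1$ function of $t$ with values in $L^\infty$, then
$\|\partial_t\bS_a\|\le C_*\|a_t\|_{L^\infty}$.
\end{lemma}

Expanding the derivatives in $\mL$, we see that in the unknown $V$ the operator $L$ becomes
$$
\tilde L=\ell_{\bar u}+\mR,\qquad \mR V=\Big(0,\ \sum_{j=0}^dE_j\partial_jv+Ev\Big).
$$
The matrices $E_j(x_1)$, $E(x_1)$ are bounded with all derivatives, and
$|E_j|\le C_*|\bar u'|\le C_*\delta_1$. Let $0\le m\le s$. If $b$ is bounded with all
derivatives, the symbol of $[\Lambda^m,b]$ is $-i\nabla_\xi\lxi^m\cdot\nabla b$ up to order
$m-2$. Hence
$$
\|[\Lambda^m,b]h\|_{L^2}\le C_*\|\nabla b\|_{L^\infty}\|h\|_{H^{m-1}}+C(b)\|h\|_{H^{m-2}}.
$$
It follows that
\begin{equation}\label{Rm}
\Lambda^m\tilde LV=\ell_{\bar u}\Lambda^mV+R_m,\qquad
\|R_m\|_{L^2}\le C_*\delta_1\|V\|_{H^m}+C\|V\|_{H^{m-1}} .
\end{equation}
We fix $\delta_1\le\delta_*/2$ so small that the term containing $\delta_1$ can be absorbed
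in Lemma \ref{lem:energy}. This choice does not depend on the profile. Then
\begin{equation}\label{diss}
\Rep\langle\bS_{\bar u}\Lambda^m\tilde LV,\Lambda^mV\rangle
\le-\tfrac12c_*\|V\|_{H^m}^2+C\|V\|_{H^{m-1}}^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:res}(ii)]
Decrease $r_0$ so that $\theta C_*\le c_*/4$. For $\gamma\ge-\theta$ and $U\in X^{m+1}$,
\eqref{diss} gives
$$
\|U\|_{X^m}\le C\big(\|(\lambda-L)U\|_{X^m}+\|U\|_{X^{m-1}}\big).
$$
Apply this to products $U(x_1)\varphi(y)$, with $|\hat\varphi|^2$ concentrating at a point
$\eta$. For $U=(\lambda-L_\eta)^{-1}F$ we obtain
$$
|U|_{m,\eta}\le C\big(|F|_{m,\eta}+|U|_{m-1,\eta}\big).
$$
On the other hand, the definition of the norms and the equation $\lambda U=L_\eta U+F$ give
$$
(|\eta|+|\lambda|)\,|U|_{m-1,\eta}\le C\big(|U|_{m,\eta}+|F|_{m,\eta}\big).
$$
For large $|\zeta|$ these two inequalities prove the claim. The remaining frequencies lie
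in a compact subset of $M_c$, on which \eqref{res} is bounded by continuity.
\end{proof}

\section{Non-linear stability}\label{s:5}

\begin{theo}\label{the:main}
Let $d\ge2$, $s_0=[d/2]+1$ and $s\ge s_0+1$. Assume (H), and let $u_*$ be a state satisfying
(D2). There is $\delta_1>0$, depending only on the system, $u_*$ and $s$, with the following
property. Let $\bar u$ be a shock profile satisfying (S1)--(S4), (S7) and
$$
\|\bar u-u_*\|_{W^{1,\infty}}<\delta_1 .
$$
Then there are $\delta_2,C>0$ such that, whenever
$$
\eps:=\|(\phi-\bar u,\psi)\|_{H^{s+1}\times H^s}+\|(\phi-\bar u,\psi)\|_{W^{1,1}\times L^1}<\delta_2,
$$
the problem \eqref{sys} has a unique global solution with
$u-\bar u\in C([0,\infty);H^{s+1})\cap C^1([0,\infty);H^s)$. For $t\ge0$ it satisfies
\begin{equation}\label{dec1}
\|(u(t)-\bar u,u_t(t))\|_{H^{s+1}\times H^s}\le C\eps(1+t)^{-\frac{d-1}4}.
\end{equation}
If $s\ge s_0+3$, then also
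\begin{equation}\label{dec2}
\|(u(t)-\bar u,u_t(t))\|_{L^p}\le C\eps(1+t)^{-\frac{d-1}2(1-1/p)},\qquad2\le p\le\infty .
\end{equation}
\end{theo}

The choice $u_*=u_-$ gives \cite[Theorem 5.1]{SZ}. Allowing a general $u_*$ makes $\delta_1$
uniform over families of shocks that shrink to one state.

Let $u$ be the local solution of Proposition \ref{prop:local}. Put
$$
v=u-\bar u,\qquad U=(v,v_t),\qquad V=(\Lambda v,v_t),\qquad \mN(t)=\|U(t)\|_{X^s},
$$
and let $\partial v$ be the space-time gradient. Since $s-1>d/2$, the space $H^{s-1}$ is an
algebra embedded in $L^\infty$.

\begin{prop}\label{prop:damp}
There are $\mu,\theta_1>0$ such that, if $\mN\le\mu$ on $[0,T]$, then on that interval
\begin{equation}\label{damp}
\mN(t)^2\le Ce^{-\theta_1t}\mN(0)^2+C\int_0^te^{-\theta_1(t-t')}\|U(t')\|_{L^2}^2\,dt' .
\end{equation}
\end{prop}

\begin{proof}
Solve \eqref{sys} for $u_{tt}$ and subtract the equation for $\bar u$. Apart from $\ell_uV$,
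the resulting terms form a smooth function of $(x_1,v,\partial v)$. It vanishes at
$(v,\partial v)=0$, and its linear part is $\mR V$. Thus
\begin{equation}\label{nl}
V_t=\ell_uV+\mR V+(0,\mQ),\qquad\|\mQ\|_{H^s}\le C\mN^2,
\end{equation}
by Moser's estimates. The coefficients of $\ell_u-\ell_{\bar u}$ have $H^s$ norm at most
$C\mN$. The Kato--Ponce inequality \cite{KP88},
$$
\|[\Lambda^s,g]h\|_{L^2}\le C\big(\|\nabla g\|_{L^\infty}\|h\|_{H^{s-1}}+\|g\|_{H^s}\|h\|_{L^\infty}\big),
$$
therefore gives $\|[\Lambda^s,\ell_u-\ell_{\bar u}]V\|_{L^2}\le C\mN^2$. With $R_s$ as in
\eqref{Rm}, we obtain
$$
\partial_t\Lambda^sV=\ell_u\Lambda^sV+R_s+O_{L^2}(\mN^2).
$$
For small $\mu$, Lemma \ref{lem:energy} applies with $a=u$, and
$\|\partial_t\bS_u\|\le C\mN$. The energy $\mathsf E=\langle\bS_u\Lambda^sV,\Lambda^sV\rangle$ is
comparable to $\mN^2$. By our choice of $\delta_1$,
$$
\frac{d\mathsf E}{dt}\le-c_*\mN^2+C\|V\|_{H^{s-1}}^2+C\mN^3\le-\theta_1\mathsf E+C\|U\|_{L^2}^2 .
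$$
In the last step we took $\mu$ small and interpolated between $H^s$ and $H^{-1}$, using
$\|V\|_{H^{-1}}=\|U\|_{X^{-1}}\le\|U\|_{L^2}$.

As $\Lambda^sV$ is only in $L^2$, the computation is made for $j_\delta\Lambda^sV$, where
$j_\delta$ is a mollifier. By Friedrichs' lemma, $[j_\delta,\ell_u]\Lambda^sV\to0$ in
$L^2([0,T]\times\R^d)$. Gronwall's inequality and the limit $\delta\to0$ give \eqref{damp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
We work on an interval $[0,T]$ on which $\mN\le\mu$. Taylor expansion of the fluxes in
\eqref{sys} gives $\mL v=f:=\sum_{j=0}^d\partial_jQ^j$. Each $Q^j$ is a sum of terms
$q(x_1,v)v$ and $q(x_1,v)\partial_kv$, with $q$ smooth and $q(x_1,0)=0$. By \eqref{nl},
$\|v_{tt}\|_{H^{s-1}}\le C\mN$. Hence $Q\in C^1([0,T];L^1\cap H^1)$ and
\begin{equation}\label{Q}
|Q|\le C|v|(|v|+|\partial v|),\qquad\|Q\|_{L^1}+\|f\|_{H^{s-1}}\le C\mN^2 .
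\end{equation}
Recall that $\nu=(d-1)/4\ge1/4$. This implies
\begin{equation}\label{int}
\int_0^{t/2}(1+t')^{-2\nu}\,dt'\le C(1+t)^{1/2},\qquad
\int_{t/2}^t(1+t-t')^{-\nu-1/2}\,dt'\le C(1+t)^{\nu}.
\end{equation}

\emph{Global existence and \eqref{dec1}.} Let $\mZ_1(T)=\sup_{t\le T}(1+t)^\nu\mN(t)$. Take
the $L^2_\eta$ norm of \eqref{U1}, and use \eqref{U2} with $m=0$, which is allowed since
$s-1\ge2$. By \eqref{k}, \eqref{Q} and \eqref{int},
\begin{align*}
\|U(t)\|_{L^2}&\le C\eps(1+t)^{-\nu}+C\mN(t)^2+C\int_0^t(1+t-t')^{-\nu-1/2}\mN(t')^2\,dt'\\
&\le C(\eps+\mZ_1(T)^2)(1+t)^{-\nu}.
\end{align*}
Inserting this in \eqref{damp} gives $\mZ_1(T)\le C_0(\eps+\mZ_1(T)^2)$, with $C_0\ge1$
independent of $T$. The function $\mZ_1$ is continuous and $\mZ_1(0)\le\eps$. For small
$\eps$ it follows that $\mZ_1(T)\le2C_0\eps<\mu/2$. So $\mN$ never reaches $\mu$, the
solution is global, and \eqref{dec1} holds.

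\emph{Proof of \eqref{dec2}.} Let $s\ge s_0+3$. We use the norm
$$
[U]=\int_{\R^{d-1}}|\hat U(\cdot,\eta)|_Y\,d\eta .
$$
By Fourier inversion, Minkowski's inequality and $s_0>d/2$,
$$
\|U\|_{L^\infty}+\|U\|_{L^2_{x_1}L^\infty_y}\le C[U],\qquad [U]\le C\|U\|_{X^{s_0}}.
$$
In particular $\mZ_2(T)=\sup_{t\le T}(1+t)^{2\nu}[U(t)]$ is finite. By Minkowski's
inequality, \eqref{Q} and \eqref{dec1}, for $t'\le T$,
\begin{equation}\label{mixed}
\big\|\,|\hat Q(t')|_{L^1}\big\|_{L^2_\eta}\le C\|Q(t')\|_{L^1_{x_1}L^2_y}
\le C[U(t')]\,\mN(t')\le C\eps\mZ_2(T)(1+t')^{-3\nu}.
\end{equation}
Since $s-1\ge s_0+2$, we may use \eqref{U2} with $m=s_0$. It gives
$[U_2(t)]\le C\eps(1+t)^{-2\nu}$.

Next integrate \eqref{U1} in $\eta$. For $t'\le t/2$, use \eqref{k} with $q=1$ and
\eqref{Q}. For $t'\ge t/2$, use the Cauchy--Schwarz inequality, \eqref{k} with $q=2$, and
\eqref{mixed}; this avoids a logarithmic loss when $d=2$. We find
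\begin{align*}
[U_1(t)]&\le C\eps(1+t)^{-2\nu}+C\eps^2(1+t)^{-2\nu-1/2}\int_0^{t/2}(1+t')^{-2\nu}\,dt'\\
&\quad+C\eps\mZ_2(T)(1+t)^{-3\nu}\int_{t/2}^t(1+t-t')^{-\nu-1/2}\,dt' .
\end{align*}
By \eqref{int}, $\mZ_2(T)\le C\eps+C\eps\mZ_2(T)$. So $\mZ_2(T)\le C\eps$ for small $\eps$,
which is \eqref{dec2} for $p=\infty$. Interpolation with \eqref{dec1} gives the other values
of $p$.
\end{proof}

\appendix

\section{The symmetrizer for large frequencies}\label{s:A}

\subsection{Central notions}
A \emph{symbol of order $m$} is a smooth matrix function $\sigma(z,\xi)$, defined for
$|z-u_*|<2$ and $\xi\in\R^d$, with
$|\partial_z^\beta\partial_\xi^\alpha\sigma|\le C_{\alpha\beta}\lxi^{m-|\alpha|}$. Cutting off
in $z$ and expanding in a Fourier series gives
$$
\sigma(z,\xi)=\sum_{k\in\mathbb Z^n}e^{ik\cdot z}m_k(\xi)\qquad\text{for }|z-u_*|\le1.
$$
Here each $m_k$ has order $m$, and its seminorms decay faster than any power of $|k|$. If
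$\delta:=\|a-u_*\|_{W^{1,\infty}}\le1$, the operator with symbol $\sigma(a(\cdot),\xi)$ is
$$
\sigma_a=\sum_ke^{ik\cdot a}m_k(D).
$$

We need one nontrivial fact, Calder\'on's commutator estimate \cite{C65,CM78}; see also
\cite[\S3.6 and \S4.1]{T91}. If $m(\xi)$ has order one and $b$ is a scalar Lipschitz
function, then
\begin{equation}\label{cald}
\|[m(D),b]\|_{L^2\to L^2}\le C(m)\|\nabla b\|_{L^\infty},
\end{equation}
where $C(m)$ is bounded by finitely many seminorms of $m$.

Let $\sigma$ have order zero and $\tilde\sigma$ order one. Then, with errors measured in the
operator norm on $L^2$,
\begin{equation}\label{calc}
\begin{aligned}
\sigma_a&=\sigma(u_*,D)+O(\delta),&\qquad
\sigma_a\tilde\sigma_a&=(\sigma\tilde\sigma)_a+O(\delta),\\
(\tilde\sigma_a)^*&=(\tilde\sigma^*)_a+O(\delta),&
(\sigma_a)^*\tilde\sigma_a&=(\sigma^*\tilde\sigma)_a+O(\delta).
\end{aligned}
\end{equation}
The first relation follows from $|e^{ik\cdot a}-e^{ik\cdot u_*}|\le|k|\delta$. For the others it
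suffices to take single terms $b\,m(D)$ and $\tilde b\,\tilde m(D)$ of the two series. The
errors are then
$$
[\tilde m^*(D),\overline{\tilde b}\,],\qquad b\,[m(D),\tilde b]\,\tilde m(D),\qquad
[m^*(D),\bar b\tilde b]\,\tilde m(D).
$$
All three are controlled by \eqref{cald}, because
$[m(D),b]\tilde m(D)=[m\tilde m(D),b]-m(D)[\tilde m(D),b]$. The bounds grow at most linearly
in the summation indices, so they can be summed.

\subsection{Proof of Lemma \ref{lem:energy}}

\begin{lemma}\label{lem:symbol}
Let $u_*$ satisfy (D2). There is a Hermitian symbol $\Sigma\ge c_*$ of order zero such that
$h=\Rep(\Sigma\ell)$ has order zero and
$$
h(u_*,\xi)\le-c_*+C_*\lxi^{-2}.
$$
\end{lemma}

\begin{proof}
Let $\mS$ be the symmetrizer in (D2), so that $\Rep(\mS\mB)=0$ at every state. First fix
$z=u_*$ and $\omega$. Let $i\beta_j$ be the distinct eigenvalues of $\mB$, with
eigenprojections $P_j$, and put $\mathcal Y=\Rep(\mS\mM)$. The matrix
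$$
\mH=\sum_{j\ne k}\frac{2P_j^*\mathcal YP_k}{i(\beta_j-\beta_k)}
$$
is Hermitian, and $\Rep(\mH\mB)=-\sum_{j\neq k}P_j^*\mathcal YP_k$. By (D2),
\begin{equation}\label{comp}
\Rep(\mS\mM+\mH\mB)=\sum_jP_j^*\mathcal YP_j<0 .
\end{equation}
For fixed $\mH$, negativity of the left side persists for nearby $\omega$. It is also a
convex condition on $\mH$. A partition of unity on $S^{d-1}$ therefore gives a smooth
Hermitian $\mH(\omega)$ with $\Rep(\mS\mM+\mH\mB)\le-2c_*$ at $u_*$, for all $\omega$.

Take a smooth $\chi$ with values in $[0,1]$, equal to one for $|\xi|\le1$ and to zero for
$|\xi|\ge2$. With $\omega=\xi/|\xi|$, set
$$
\Sigma=\chi(\xi/R_*)I+\big(1-\chi(\xi/R_*)\big)\big(\mS(z,\omega)+|\xi|^{-1}\mH(\omega)\big).
$$
This is uniformly positive if $R_*$ is large. For $|\xi|\ge2R_*$, we have
$\ell=|\xi|\mB+\mM$ up to order $-1$. Since $\Rep(\mS\mB)=0$, it follows that
$h=\Rep(\mS\mM+\mH\mB)$ up to order $-1$. This proves both claims.
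\end{proof}

Now let $\bS_a=\frac12(\Sigma_a+(\Sigma_a)^*)$. By \eqref{calc},
$\bS_a=\Sigma(u_*,D)+O(\delta)$. So $\bS_a$ is bounded and uniformly positive for small
$\delta$. Differentiating the Fourier series in $t$ gives the bound on $\partial_t\bS_a$.
Finally, \eqref{calc} yields, up to errors $O(\delta)\|V\|_{L^2}^2$ at each step,
$$
\Rep\langle\bS_a\ell_aV,V\rangle\approx\Rep\langle(\Sigma\ell)_aV,V\rangle
\approx\Rep\langle h_aV,V\rangle\approx\langle h(u_*,D)V,V\rangle .
$$
The last step uses that $h$ has order zero. By Plancherel's identity and Lemma
\ref{lem:symbol}, the right side is at most $-c_*\|V\|_{L^2}^2+C_*\|V\|_{H^{-1}}^2$. For small
$\delta$ the errors are absorbed, and Lemma \ref{lem:energy} follows. \qed

\end{document}
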